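\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Other-Regarding Preferences: Exclusion or Dictatorship}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much weight a liberal society can give to what people want for one another. Suppose that society defers to each person about their own outcome, and that a decision affecting only some people depends only on preferences over alternatives that leave everyone else where they are. With at least three individuals and continuous social preferences, society must either ignore other-regarding preferences entirely or be a dictatorship. This Arrow-type theorem uses no Pareto axiom, no binary independence and no expected utility, and it holds on arbitrarily small open domains. Under the weaker independence axiom of Mori (2026), every unanimous and continuous rule on the domain of smooth altruistic preferences is dictatorial. Mori's geometric weights extend to all additive altruistic preferences, but allowing a non-additive concern about one pair of people eliminates every unanimous and anonymous rule that satisfies our independence axiom. With several goods and unrestricted other-regarding preferences, our two axioms characterize a utilitarianism in which other-regarding preferences do not even affect the weights.
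\end{abstract}

\section{Introduction}

A city must divide a sum of money between two households. Other residents will neither gain nor lose, but they have views. Some favor the poorer household, some favor the one that has fallen behind its neighbors, and some favor their friends. The preferences of the two households over their own incomes cannot settle the matter, so it is tempting to consult these views and strike a compromise. If this could be done consistently, interpersonal comparisons would come from the members of society, and no outside observer would have to supply them.

\citet{mori} shows that it can be done when every person maximizes a positively weighted sum of everyone's self-regarding utilities. Unanimity, anonymity and \emph{independence of outside concerns} then select the geometric mean of the individual weights. Mori notes that this assumption on preferences is strong. It excludes selfishness, envy, paternalism, and the concern for relative position modeled by \citet{fs} and \citet{bo}. In this paper we determine what is possible without it.

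We use two axioms. \emph{Sovereignty} lets each person decide when only their own outcome is at stake. \emph{Conditional independence of outside concerns} says that, when the outcomes of those outside a group are fixed, society needs to know only how people rank the alternatives that give the outsiders those outcomes.

Theorem \ref{t1} shows that these axioms leave no room for compromise. If society ever responds to anyone's other-regarding preferences, it adopts that person's entire ranking at every profile. This is so even if each person's preferences are known up to an arbitrarily small perturbation.

On additive preferences our independence axiom is the same as Mori's, but elsewhere it is stronger. Theorem \ref{t2} therefore returns to the original axiom. It shows that unanimity and continuity then force a dictatorship on the domain of smooth altruistic preferences.

Theorem \ref{t3} finds where compromise breaks down. We describe by a graph the pairs of people whose outcomes may interact in someone's utility. A unanimous and anonymous rule satisfying our independence axiom exists exactly when the graph has no edges. Finally, Theorem \ref{t4} allows several goods, differing tastes and paternalism. Every non-dictatorial rule satisfying the two axioms is then a sum of self-regarding utilities, each scaled without reference to anyone's other-regarding preferences.

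\textbf{Related literature}. Sovereignty is Mori's version of the liberalism of \citet{sen} and \citet{gibbard}. Mori proves that, with expected utility and a separability assumption, it confines other-regarding preferences to the choice of utilitarian weights. \citet{dworkin} and \citet{milgrom} argue that such preferences should not be counted at all. Theorem \ref{t4} derives their position from axioms that, on Mori's domain, allow those preferences to count.

Theorem \ref{t1} belongs to the literature that extends the theorem of \citet{arrow} to economic domains, surveyed by \citet{lbw}. \citet{kms} treat monotone convex preferences over public goods, and \citet{redekop} shows that only topologically small domains escape the impossibility. \citet{wilson} replaces the Pareto axiom by non-imposition. Closest to us, \citet{campbell} drops it altogether and uses continuity of social preferences to conclude that a rule is constant, dictatorial or inversely dictatorial. All of these results assume Arrow's binary independence. Our axiom is needed only for pairs of alternatives that differ in two coordinates, and it lets their ranking depend on everyone's whole indifference map in that plane.

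Admitting information about indifference surfaces is a standard way to escape Arrow's theorem \citep{fst,fm}. The impossibility result closest in spirit to ours is that of \citet{ft}. They study self-interested consumers, impose the Pareto principle, and require independence of preferences over goods that are unavailable.

\citet{roberts} studies the aggregation of conflicting interpersonal comparisons. He obtains a Cobb--Douglas rule when the comparisons are on a ratio scale, and a dictatorship when they convey only levels and differences. This anticipates the contrast in Theorem \ref{t3}. His dividing line is the scale on which comparisons are expressed. Our inputs are always ordinal, and the dividing line is additive separability. The proof of Theorem \ref{t2} borrows an idea from \citet{eckmann}, familiar in topological social choice \citep{ch}: changes made by different individuals commute, so averaging them requires a commutative structure. Our domain is convex, so the obstruction here is not topological.

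Section \ref{s2} sets out the model and the main theorem. Section \ref{s3} treats the weaker independence axiom, Section \ref{s4} restricts the concerns people may have, and Section \ref{s5} introduces several goods. Section \ref{s6} closes with two open questions. Appendix \ref{app} contains the proofs.

\section{Distributional Concerns}\label{s2}

Let $I=\{1,\dots,n\}$ be the set of individuals. We assume throughout that $n\ge3$. Individual $i$'s outcome is a number $x_i\in[0,1]$, such as income or health, and $X=[0,1]^n$. Their preferences over $X$ are represented by a smooth ($C^\infty$) function $u_i:X\to\mathbb R$ that is strictly increasing in $x_i$. It may rise or fall with the outcomes of others. If $x_j$ is read as $j$'s normalized expected self-regarding utility, the profiles on which Mori defines geometric weights are the \emph{linear} ones, $u_i(x)=\sum_j\alpha_{i,j}x_j$ with all $\alpha_{i,j}>0$.

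Let $U_i$ be the set of utilities that $i$ might have. A \emph{social welfare function}, or rule, $\Phi$ assigns a complete, transitive and continuous preference on $X$ to each profile in $U_1\times\dots\times U_n$. It is \emph{imposed} if it is constant. It is \emph{dictatorial} if there is an individual $d$ such that $u_d$ represents $\Phi(u)$ at every profile $u$.

For nonempty $J\subseteq I$, a \emph{$J$-slice} is a subset of $X$ obtained by fixing the outcomes of everyone outside $J$. A $\{j,k\}$-slice is also called a \emph{plane}. Two preferences \emph{agree} on a set if their restrictions to it coincide.

\begin{definition}
$\Phi$ satisfies \emph{sovereignty} if, for every profile $u$ and individual $i$, $\Phi(u)$ agrees with $u_i$ on every $\{i\}$-slice.
\end{definition}

In this section, sovereignty just says that social preferences are strictly increasing in every coordinate.

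\begin{definition}
$\Phi$ satisfies \emph{conditional independence (of outside concerns)} if, for every slice $S$ and all profiles $u,u'$ such that $u_i$ and $u_i'$ agree on $S$ for each $i$, $\Phi(u)$ and $\Phi(u')$ agree on $S$.
\end{definition}

In the opening example, the city may use everything about how residents rank the incomes of the two households, given the incomes that other people actually have. It may not use how they would rank them if those other incomes were different. Taking $S=X$ shows that $\Phi$ depends only on preferences and not on their representations. Given sovereignty, it is enough to impose the axiom on planes, by Lemma \ref{geom} in the appendix.

We need very little richness. For a graph $G$ on $I$, let $V_G$ be the space of functions
\[
\sum_{j\in I}g_j(x_j)+\sum_{\{j,k\}\in G}g_{jk}(x_j,x_k)
\]
with smooth terms.

\begin{definition}
A nonempty set $U_i$ is \emph{$G$-open} if it is convex and, for all $u_i\in U_i$ and $\varphi\in V_G$, $u_i+t\varphi\in U_i$ whenever $|t|$ is small enough.
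\end{definition}

Any convex open neighborhood of a utility function is $G$-open for every $G$.\footnote{Smooth functions carry the topology of uniform convergence of the function and of each of its derivatives.} So $U_i$ may contain only nearly selfish utilities, or only nearly linear ones, or only strictly concave ones. The sets of different individuals need not overlap.

\begin{theorem}\label{t1}
Suppose that each $U_i$ is $G$-open for a connected graph $G$. If $\Phi$ satisfies sovereignty and conditional independence, then it is imposed or dictatorial.
\end{theorem}

Conversely, an imposed or dictatorial rule satisfies both axioms whenever its values are strictly increasing. In particular, if each person might be spiteful towards someone, only imposed rules remain.

Here is the idea of the proof. With three or more individuals, one can travel between two socially indifferent alternatives along many routes in a social indifference surface, each leg lying in a plane. A change in someone's utility away from the two endpoints can be bypassed by changing the route. So a perturbation of that utility matters only through its values at the endpoints. Each social indifference is then either insensitive to the individual or shared by them. Continuity prevents the two cases from coexisting.

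The restrictions to $n\ge3$ and to continuous social preferences are both needed. Suppose that all utilities are strictly increasing. If $n=2$, society can take the representations with $u_i(t,t)=t$ and add them. If discontinuous social preferences are allowed, it can rank lexicographically by $x_1,\dots,x_{n-2}$ and break ties within each remaining plane by the same method.

\section{Unconditional Independence}\label{s3}

Mori's axiom treats all comparisons in which only $J$ is at stake together. In our setting it reads as follows.

\begin{definition}
$\Phi$ satisfies \emph{independence of outside concerns} if, for every $J$ and all profiles $u,u'$ such that $u_i$ and $u_i'$ agree on all $J$-slices for each $i$, $\Phi(u)$ and $\Phi(u')$ agree on all $J$-slices.
\end{definition}

An additive preference is the same on all $J$-slices, so the two independence axioms coincide on additive domains. In general this one is weaker. Let $U^+$ be the set of smooth functions on $X$ whose partial derivatives are all positive. These are the \emph{altruistic} utilities.

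\begin{example}\label{ex}
Let each $U_i=U^+$ and fix a status quo $x^*$. Let $\Phi(u)$ be represented by $\sum_j\big(\prod_i\partial_ju_i(x^*)\big)^{1/n}x_j$. Society's rate of substitution between $j$ and $k$ is the geometric mean of the individual rates at $x^*$. This rule satisfies sovereignty and independence of outside concerns, and it is neither imposed nor dictatorial.
\end{example}

This rule is linear even when everyone has the same aversion to inequality. Following Mori, call $\Phi$ \emph{unanimous} if $u$ represents $\Phi(u,\dots,u)$ for each admissible $u$, and \emph{anonymous} if permuting the utilities in a profile leaves its value unchanged. Call $\Phi$ \emph{continuous} if, for all $x,y\in X$, the set of profiles at which society strictly prefers $x$ to $y$ is open.

\begin{theorem}\label{t2}
Suppose that each $U_i=U^+$. Then $\Phi$ satisfies independence of outside concerns and is unanimous and continuous if and only if it is dictatorial.
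\end{theorem}

The rule in Example \ref{ex} is continuous, so unanimity cannot be dropped.

The proof differs from that of Theorem \ref{t1}. A person can change their concern for $j$ alone by replacing $u$ with $\lambda(x_j)u+a(x_j)$. If one person changes their concern for $j$ and another changes their concern for $k$, the resulting profile does not depend on who goes first. Society's two responses must therefore commute. But affine maps do not commute in general, and this prevents society from following more than one person. The geometric mean survives on linear profiles because there it is enough to use translations, $u\mapsto u+a(x_j)$.

\section{Constrained Concerns}\label{s4}

We now ask how far one can move from linear profiles before compromise becomes impossible. Let each $U_i=U^+\cap V_G$, where $G$ need not be connected. An edge $\{j,k\}$ allows people to care about how $j$ fares relative to $k$, for instance through a term $-\beta(x_j-x_k)^2$.

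If $G$ has no edges, then $u_i(x)=\sum_jg_{i,j}(x_j)$, and Mori's rule extends to
\begin{equation}\label{geo}
u_0(x)=\sum_{j\in I}\int_0^{x_j}\Big(\prod_{i\in I}g_{i,j}'(t)\Big)^{1/n}dt.
\end{equation}
At each point, society's marginal rates of substitution are the geometric means of the individual ones. So this rule is unanimous and anonymous and satisfies conditional independence.

\begin{theorem}\label{t3}
Let each $U_i=U^+\cap V_G$, and consider the unanimous rules that satisfy conditional independence.
\begin{enumerate}
\item[(a)] One of them is anonymous if and only if $G$ has no edges. If $G$ has an edge, each of them is dictatorial on the linear profiles.
\item[(b)] All of them are dictatorial if and only if $G$ has no isolated vertex.
\end{enumerate}
\end{theorem}

Thus the mere possibility that people care about the gap between two particular siblings hands all interpersonal comparisons to one person at the linear profiles, where nobody cares about that gap.

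\section{Tastes and Paternalism}\label{s5}

Now let $x_i\in[0,1]^L$ be a bundle of $L\ge2$ goods. A \emph{taste} is a continuous, strictly increasing preference over bundles. We identify it with its representation $v_i$ satisfying $v_i(t,\dots,t)=t$. A slice fixes the bundles of the outsiders, and the definitions of Section \ref{s2} are otherwise unchanged. We consider two domains, in both of which all tastes are allowed.

In a \emph{non-paternalistic domain}, $u_i(x)=W_i(v_1(x_1),\dots,v_n(x_n))$. Here $W_i$ ranges over a nonempty convex open set $U_i$ of smooth functions on $[0,1]^n$, each strictly increasing in coordinate $i$.

In the \emph{unrestricted domain}, $u_i(x)=F_i(v_i(x_i),x_{-i})$, where $F_i$ is any continuous function that is strictly increasing in its first argument. People may then have arbitrary views about what others should consume.

\begin{definition}
$\Phi$ is \emph{purely self-regarding utilitarian} if for each individual $j$ and taste $v_j$ there is a continuous, strictly increasing function $m_j(\cdot\,;v_j)$ on $[0,1]$ such that, at every profile, social preferences are represented by $\sum_j m_j(v_j(x_j);v_j)$.
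\end{definition}

Each term is a utility function for $j$'s taste. Its curvature and scale depend on nothing in the profile except that taste.

\begin{theorem}\label{t4}
\begin{enumerate}
\item[(a)] On a non-paternalistic domain, a non-dictatorial rule satisfies sovereignty and conditional independence if and only if it is purely self-regarding utilitarian.
\item[(b)] On the unrestricted domain, a rule satisfies sovereignty and conditional independence if and only if it is purely self-regarding utilitarian. The same holds on the subdomain of utilities of the form $u_{i,i}(x_i)+u_{i,-i}(x_{-i})$.
\end{enumerate}
\end{theorem}

The last form is the one in Mori's first theorem. There, additivity of social welfare comes from expected utility. Here it comes from the irrelevance of an outsider's taste, which makes their level of well-being irrelevant as well. Separation axioms play a similar role in the theory of fair social orderings \citep{fm}.

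\section{Conclusion}\label{s6}

Interpersonal comparisons can be averaged across individuals when their altruism is additive. Once concerns may interact, even slightly, a society that respects sovereignty and conditional independence must take its comparisons from one person or from somewhere other than other-regarding preferences. A society that wants a compromise must let decisions about a group depend on preferences over what could have happened to people outside it. Theorem \ref{t2} shows that even Mori's weaker axiom does not allow enough of this dependence for a unanimous and continuous compromise.

We leave two questions open about that weaker axiom: which rules satisfy it without unanimity, and whether a discontinuous rule on $U^+$ can combine it with unanimity and anonymity.

\appendix
\section{Proofs}\label{app}

A \emph{monotone order} on a box is a complete, transitive, continuous preference that is strictly increasing in each coordinate. On a closed box, each point is indifferent to exactly one point of the main diagonal. The position of that point is a continuous utility function, the \emph{diagonal representation}. We often identify a function with the order it represents. Indifference sets are taken within the interior of the box. A plane is \emph{interior} if its fixed coordinates lie in $(0,1)$, and $e_j$ is the $j$th unit vector.

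\begin{lemma}\label{geom}
Let $\succsim$ be a monotone order on a closed box of dimension $m\ge2$, and let $H$ be a connected graph on the coordinates.
\begin{enumerate}
\item[(a)] Fix an interior point $p$ and a coordinate $k$. For $x,y$ near $p$, there is exactly one way to change $y_k$ so that $y$ becomes indifferent to $x$. The resulting point is continuous in $(x,y)$.
\item[(b)] Each indifference set is connected. Any two of its points are joined within it by a finite chain in which each step changes only the two coordinates of an edge of $H$.
\item[(c)] A monotone order $\succsim'$ equals $\succsim$ if $p\sim q$ implies $p\sim'q$ for all interior pairs that differ only in the coordinates of an edge of $H$. The same is true if this implication holds for each interior $p$ and all $q$ near $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from strict monotonicity, continuity and the intermediate value theorem.

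For (b), identify the interior with $\mathbb R^m$ by an increasing homeomorphism in each coordinate. Every line parallel to $(1,\dots,1)$ runs from the bottom corner of the box to the top corner. It meets a given indifference set exactly once, at a point that varies continuously with the line. So the set is connected.

Next let $q\sim p$ be near $p$, and root a spanning tree of $H$. Starting at $p$ and working from the leaves upward, set each non-root coordinate to its value in $q$, and use (a) to restore indifference by adjusting its parent. The final point equals $q$ off the root and is indifferent to $q$, so it is $q$. The classes of points joined by chains are thus relatively open, and by connectedness there is only one.

For (c), either hypothesis implies, by (b), that each indifference set of $\succsim$ lies in one of $\succsim'$. The diagonal representations then coincide on the interior, and hence everywhere.
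\end{proof}

Part (c) also holds for open boxes, as we can apply it to their closed sub-boxes.

\subsection{Proof of Theorem \ref{t1}}

We first vary one individual. Fix the utilities of everyone but $i$, and write $\Phi(u)$ for the social order when $i$'s utility is $u\in U=U_i$. Relabel so that $\{1,2\}$ is an edge of $G$. Let $V$ be the space of smooth functions of $\bar x=(x_1,x_2)$. The next two lemmas assume sovereignty and conditional independence, but not that $G$ is connected.

\begin{lemma}\label{two}
Let $p,q$ be interior points with $p_1=q_1$ or $p_2=q_2$. Let $u,u+\varphi\in U$, where $\varphi\in V$ and $\varphi(\bar p)=\varphi(\bar q)$. Then $\Phi(u)$ and $\Phi(u+\varphi)$ rank $p$ and $q$ in the same way.
\end{lemma}

\begin{proof}
Say $p_2=q_2$, and put $c=\varphi(\bar p)$ and $u_t=u+t\varphi$. It suffices to show that the ranking is locally constant in $t\in[0,1]$.

Fix $t$. Using Lemma \ref{geom}(a) in coordinate 3, choose $b\ne p_2$ and points $p'\sim p$ and $q'\sim q$ under $\Phi(u_t)$, with $\bar p'=(p_1,b)$ and $\bar q'=(q_1,b)$. Let
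\[
\psi(\bar x)=\big(\varphi(x_1,p_2)-c\big)\frac{x_2-b}{p_2-b}.
\]
For small $|\varepsilon|$, $u_t+\varepsilon\psi$ is in $U$ and equals $u_t$ on the slices $x_1=p_1$, $x_1=q_1$ and $x_2=b$. So at $u_t+\varepsilon\psi$ we still have $p\sim p'$ and $q\sim q'$, and the ranking of $p'$ and $q'$ is unchanged. Hence so is the ranking of $p$ and $q$. On the slice $x_2=p_2$, which contains $p$ and $q$, we have $u_t+\varepsilon\psi=u_{t+\varepsilon}-\varepsilon c$. So the ranking at $u_{t+\varepsilon}$ is the ranking at $u_t$.
\end{proof}

\begin{lemma}\label{edge}
One of the following holds.
\begin{enumerate}
\item[(N)] $\Phi(u+\varphi)=\Phi(u)$ whenever $\varphi\in V$ and $u,u+\varphi\in U$. Moreover, the social order on each interior $\{1,2\}$-plane is the same for all $u\in U$.
\item[(D)] For every $u\in U$ and every interior $\{1,2\}$-plane, either $u$ or $-u$ represents $\Phi(u)$ on that plane.
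\end{enumerate}
\end{lemma}

Under (D), adding a small nonzero multiple of $x_1$ or of $x_2$ to $u$ changes the social order on every such plane. Otherwise that coordinate would be constant along a social indifference curve. So the two cases are exclusive.

\begin{proof}
Until Step 7 we work within one class $\V=(u^*+V)\cap U$, where $u^*\in U$. Call interior points $p,q$ \emph{aligned} if $\bar p$ and $\bar q$ differ in exactly one coordinate. By Lemma \ref{two}, the social ranking of an aligned pair depends on $u\in\V$ only through $\Delta=u(p)-u(q)$, which ranges over an open interval.

Call $q$ a \emph{partner} of $p$ at $u$ if the two are aligned and socially indifferent. Call this tie \emph{robust} if it persists for all nearby values of $\Delta$.

\emph{Step 1: a strict ranking of an aligned pair persists for nearby $\Delta$.} Suppose that $p\succ q$ at $u$ and, say, $p_2=q_2$. For small $\varepsilon>0$, the point $p'=p-\varepsilon e_1$ is aligned with $q$ and $p'\succ q$. Take $\varphi\in V$ equal to 1 at $\bar p$ and to 0 at $\bar p'$ and $\bar q$. At $u+t\varphi$ we have $p\succ p'$ by sovereignty and $p'\succ q$ by Lemma \ref{two}, while $\Delta$ has changed by $t$.

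\emph{Step 2: if one tie of $p$ at $u$ is robust, all are.} Let $q,q'$ be partners of $p$. They are joined by a chain of points indifferent to $p$, none projecting to $\bar p$, in which consecutive points share coordinate 1 or 2. This is immediate if $q$ and $q'$ share the same coordinate with $p$. Otherwise, use Lemma \ref{geom}(a) to insert points projecting to $(p_1+\varepsilon,p_2)$, $(p_1+\varepsilon,p_2+\varepsilon)$ and $(p_1,p_2+\varepsilon)$.

Take $\varphi\in V$ equal to 1 at $\bar p$ and to 0 at the projections of the chain. By Lemma \ref{two}, $q\sim q'$ at $u+t\varphi$ for all small $|t|$. So one tie persists exactly when the other does. We say in that case that $p$ is \emph{robust at $u$}.

\emph{Step 3: robustness does not depend on $u\in\V$.} The point $p$ has a partner in the slice $x_1=p_1$. So its robustness depends only on the restriction of $u$ to that slice, up to an additive constant. The same holds for the slice $x_2=p_2$.

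Consider a segment $u_t=u+t\varphi$ in $\V$. The utility $u_t+\varepsilon\varphi(x_1,p_2)$ differs from $u_t$ by a constant on the first slice and equals $u_{t+\varepsilon}$ on the second. Hence robustness of $p$ is locally constant in $t$, and therefore constant.

Let $R$ be the set of robust points. If $p\in R$ and $q$ is aligned with $p$, the set of $\Delta$ that give a tie is open. It is closed by Step 1. So a partner of $p$ at one $u$ is a partner at every $u\in\V$, and it lies in $R$. Apply Lemma \ref{geom}(b) with the edges $\{1,\ell\}$ and $\{2,\ell\}$ for $\ell\ge3$. It follows that \emph{the social indifference set through a point of $R$ lies in $R$ and is the same for all $u\in\V$}.

\emph{Step 4: if $p\notin R$, each $u\in\V$ is constant on the indifference curve of $\Phi(u)$ through $p$ in its $\{1,2\}$-plane.} This curve is connected and disjoint from $R$. So it suffices to show that $u(y)=u(p)$ for points $y\ne p$ of the curve near $p$. Choose $q\sim p$ with $\bar q=(y_1,p_2)$. Then $q$ is a partner of both $p$ and $y$. Let $w\in V$ be the restriction of $u$ to the plane.

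Suppose that $w(\bar p)\ne w(\bar y)$. There is a polynomial $h$ such that $\varphi=h\circ w$ satisfies
\[
\varphi(\bar p)=1,\qquad\varphi(\bar y)=0,\qquad\varphi(\bar q)\in\{0,1\}.
\]
For small $|t|$, $u+t\varphi$ is an increasing transformation of $u$ on the plane, so $p\sim y$ persists. One of the ties $p\sim q$ and $q\sim y$ persists by Lemma \ref{two}. By transitivity the other does too, although its $\Delta$ changes by $t$. Hence $q\in R$, and so $p\in R$, a contradiction.

\emph{Step 5: $R$ is empty or is all of $(0,1)^n$.} Otherwise some interior point $p$ lies in the closures of both $R$ and its complement. Take $u$ and $u'=u+tx_1$ in $\V$ with $t\ne0$, and fix a small $\varepsilon>0$. For $x$ near $p$, let $y(x)$ be the point of the form $x+\varepsilon e_1+\delta e_2$ that is indifferent to $x$ under $\Phi(u)$. Define $y'(x)$ in the same way from $\Phi(u')$. Both are continuous in $x$.

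For $x\in R$, Step 3 gives $y(x)=y'(x)$. For $x\notin R$, Step 4 gives $u(y(x))=u(x)$ and $u'(y'(x))=u'(x)$. All three equalities therefore hold at $p$. Subtracting the last two gives $t\varepsilon=0$, a contradiction.

\emph{Step 6: the two cases within $\V$.} If $R=(0,1)^n$, then $\Phi$ is constant on $\V$ by Step 3 and Lemma \ref{geom}(c).

Suppose that $R$ is empty, and fix $u\in\V$ and an interior $\{1,2\}$-plane. By Step 4 and continuity, $u=h\circ f$ on the plane, where $f$ is the diagonal representation of the social order there and $h$ is continuous. If $h$ is not injective, it has an interior local extremum. Then $u$ has a local extremum on the plane at an interior point $z$. Adding a small multiple of $\|\bar x-\bar z\|^2$ of the appropriate sign makes this extremum strict, which contradicts Step 4 for the new utility. So $h$ is strictly monotone, and (D) holds on $\V$.

\emph{Step 7: all classes fall in the same case.} Take $u,u'\in U$ and an interior $\{1,2\}$-plane $S$. Let $u_t=(1-t)u+tu'$, and let $\varphi\in V$ equal $u'-u$ on $S$. For $s$ near $t$, the utility $u_t+(s-t)\varphi$ belongs to the class of $u_t$ and equals $u_s$ on $S$. Adding a small multiple of $x_1$ therefore changes the social order on $S$ for both of these utilities or for neither. So the classes of $u_s$ and $u_t$ fall in the same case, and in the constant case $\Phi(u_s)$ and $\Phi(u_t)$ agree on $S$. The lemma follows because $[0,1]$ is connected.
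\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{One individual.} Keep the others fixed and apply Lemma \ref{edge} to each edge of $G$. Two edges that share a vertex $k$ fall in the same case, since adding a small multiple of $x_k$ to $u$ changes $\Phi(u)$ under (D) but not under (N). As $G$ is connected, all edges fall in the same case. If it is (N), then $\Phi(u)$ does not depend on $u$, by Lemma \ref{geom}(c).

Suppose that it is (D), and fix $u$ and an interior point $p$. Since $u$ increases in $x_i$, it is $u$ rather than $-u$ that represents society on the plane through $p$ of any edge $\{i,j\}$. So $u$ is strictly increasing in $x_j$ along the line through $p$. Continuing along the graph, $u$ is strictly increasing in every coordinate on $(0,1)^n$, and it represents society on every interior plane of an edge. By Lemma \ref{geom}(c), it represents $\Phi(u)$ on $(0,1)^n$. There $u=h\circ f$, where $f$ is the diagonal representation of $\Phi(u)$ and $h(t)=u(t,\dots,t)$ is strictly increasing. By continuity this identity holds on $X$.

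\emph{All individuals.} We have shown that, with the others fixed, $\Phi$ either ignores an individual or copies them. If $\Phi$ is not imposed, it copies some $d$ at some $u_{-d}$. Change the utility of one other individual $k$ from $u_k$ to $u_k'$, and suppose that $\Phi$ now ignores $d$ and takes the value $C$.

Small multiples of $x_1$ generate infinitely many distinct orders in $U_d$. So we can choose $u_d$ whose order is neither $C$ nor that of $u_k$. Hold this $u_d$ fixed. Society's order is $u_d$ at $u_k$ and $C$ at $u_k'$, so $\Phi$ neither ignores nor copies $k$, a contradiction. Hence $\Phi$ still copies $d$ after the change. Changing the others one at a time shows that $d$ is a dictator.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Write $A\equiv_jB$ if the orders $A$ and $B$ agree on every slice on which $x_j$ is fixed. The next lemma expresses the commutation described in Section \ref{s3}.

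\begin{lemma}\label{square}
Let $j\ne k$. Let $f$ and $\hat f=\lambda(x_j)f+a(x_j)$ be continuous and strictly increasing on an open box $Q\subseteq X$, with $\lambda>0$ and $a$ continuous. Let $B$ and $\hat B$ be monotone orders such that, on $Q$,
\[
B\equiv_kf,\qquad\hat B\equiv_k\hat f,\qquad B\equiv_j\hat B.
\]
\begin{enumerate}
\item[(a)] Suppose that $\lambda=1$, $p\in Q$, and $a$ is constant on no neighborhood of $p_j$. Then there is a continuous $b(x_k)$ such that $f+b$ and $\hat f+b$ represent $B$ and $\hat B$ near $p$.
\item[(b)] If $1,\lambda,a$ are linearly independent polynomials, then $f$ represents $B$ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in Q$ and a third coordinate $\ell$. By adjusting $x_\ell$, we can prescribe the values of $x_j$, $x_k$ and $f$ independently near $p$. For $(s,y)$ near $(p_k,f(p))$, define $\eta_s(y)$ by requiring that points with $(x_k,f)=(p_k,y)$ be $B$-indifferent to points with $(x_k,f)=(s,y+\eta_s(y))$. By Lemma \ref{geom}(a) and $B\equiv_kf$, this is well defined and continuous in $(s,y)$, and $\eta_{p_k}=0$. Define $\theta_s$ in the same way from $\hat B$ and $\hat f$.

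The two points that define $\eta_s(y)$ can both be chosen with $x_j=t$. They are then $\hat B$-indifferent as well. So for $(s,t,y)$ in a product of intervals around $(p_k,p_j,f(p))$,
\begin{equation}\label{comm}
\theta_s\big(\lambda(t)y+a(t)\big)=\lambda(t)\,\eta_s(y).
\end{equation}

(a) Let $T$ be the interval of $t$'s. By (\ref{comm}), $\theta_s$ takes the constant value $\eta_s(y)$ on the nondegenerate interval $y+a(T)$. These intervals overlap for nearby $y$. So $\eta_s$ and $\theta_s$ equal the same constant, which we call $-b(s)$. A point $x$ near $p$ is then $B$-indifferent to the points of the slice $x_k=p_k$ at which $f$ equals $f(x)+b(x_k)$. On that slice $B$ is represented by $f$. The same argument applies to $\hat B$.

(b) The polynomial $\lambda'(t)f(p)+a'(t)$ is nonzero, so it is nonzero at some $t_0$ near $p_j$. Put $y=f(p)$ in (\ref{comm}) and vary $t$ near $t_0$. This shows that $\theta_s$ is smooth near $\lambda(t_0)f(p)+a(t_0)$. Then (\ref{comm}) shows that $\eta_s$ is smooth near $f(p)$.

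Differentiating (\ref{comm}) in $y$ gives $\theta_s'(\lambda(t)y+a(t))=\eta_s'(y)$. Differentiating it in $t$ then gives
\[
\eta_s'(y)\big(\lambda'(t)y+a'(t)\big)=\lambda'(t)\,\eta_s(y)
\]
for $y=f(p)$ and $t$ near $t_0$. Since $\lambda'$ and $a'$ are linearly independent, $\eta_s'(y)=0$ and $\eta_s(y)=0$. Thus every $q$ near $p$ with $f(q)=f(p)$ is $B$-indifferent to $p$. As $p$ was arbitrary, Lemma \ref{geom}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Dictatorships satisfy the axioms. Conversely, suppose that $\Phi$ does. All members of $U^+$ agree on all $\{j\}$-slices, so independence and unanimity imply that every social order is monotone.

A \emph{$j$-move} takes $u\in U^+$ to $\lambda(x_j)u+a(x_j)\in U^+$, where $\lambda>0$ and $a$ are smooth. Inverses and compositions of $j$-moves are $j$-moves. If any individuals make $j$-moves, the social orders before and after are related by $\equiv_j$. This supplies the three displayed hypotheses of Lemma \ref{square} each time we use it. Let $w=\sum_jx_j$.

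\emph{Step 1: linear profiles.} Fix $j\ne k$ and $r\in\mathbb R_{>0}^n$. All linear profiles with $\alpha_{i,k}/\alpha_{i,j}=r_i$ give the same social order on the $\{j,k\}$-planes. One such profile is $u_i=w+(r_i-1)x_k$. Apply Lemma \ref{square}(a) to the unanimous orders $f=w$ and $\hat f=w+x_j$, with $B=\Phi((u_i)_i)$ and $\hat B=\Phi((u_i+x_j)_i)$. It shows that $B$ is represented by some $w+b(x_k)$ near each interior point.

The profile $w+(r_i^{-1}-1)x_j$ has the same ratios. By the symmetric argument, the order on the $\{j,k\}$-planes is also locally invariant under translations in $x_k$. So the increments $b(s+\delta)-b(s)$ are locally independent of $s$, and $b$ is locally affine. Its slope is locally constant on the connected set $(0,1)^n$. Hence all interior $\{j,k\}$-planes are ordered by $x_j+\rho_{kj}(r)x_k$ for a single number $\rho_{kj}(r)>0$.

We now argue as in \citet{mori}. For distinct $j,k,\ell$, transitivity gives $\rho_{\ell k}(r)\rho_{kj}(r')=\rho_{\ell j}(rr')$, where $rr'$ is the componentwise product. Unanimity gives $\rho_{kj}(c,\dots,c)=c$. Setting $r$ or $r'$ equal to $(1,\dots,1)$ shows that the three functions coincide, so they are multiplicative. Since $\rho_{21}(2,\dots,2)=2$, there is an individual $d$ with $\rho:=\rho_{21}((1,\dots,1)+e_d)\ne1$.

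Write $(u;o)$ for the profile in which $d$ has utility $u$ and the others have $o=(o_i)_{i\ne d}$. Write $(u;u')$ if all the others have $u'$. By Lemma \ref{geom}(c),
\begin{equation}\label{infl}
\Phi(w+x_2;w)=w+(\rho-1)x_2.
\end{equation}

Call $(u;o)$ \emph{good} if $u$ represents $\Phi(u;o)$. Call $u$ \emph{$j$-stable} if $(u;o)$ is good whenever each $o_i$ is a $j$-move of $u$.

A limit $(u;o)$ of good profiles is good. Indeed, by continuity $x\succ y$ at the limit implies $u(x)\ge u(y)$, and comparison with diagonal points shows that the two diagonal representations coincide. A limit in $U^+$ of $j$-stable utilities is therefore $j$-stable, because $U^+$ is open and the same moves can be applied to nearby utilities.

\emph{Step 2: $w$ is 3-stable.} Let each $o_i$ be a 3-move of $w$. Apply Lemma \ref{square}(a) with $(j,k)=(2,3)$, $f=w$, $\hat f$ as in (\ref{infl}), $B=\Phi(w;o)$ and $\hat B=\Phi(w+x_2;o)$. Near each interior point, $\Phi(w;o)$ is represented by some $w+g(x_3)$.

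Suppose that $(w;o)$ is not good. By Lemma \ref{geom}(c), there is such a representation on an open box $Q$, and a nonempty section $S=Q\cap\{x_3=c\}$, such that $g$ is constant on no neighborhood of $c$. For $\beta>0$ let $F=(1+\beta x_1)w$, which is a 1-move of $w$. Fix $p\in S$. We use Lemma \ref{square}(a) three times near $p$.
\begin{enumerate}
\item[(i)] Take $(j,k)=(3,1)$, $f=w$ and $\hat f=w+g$. Then $B=\Phi(F;w)$ and $\hat B=\Phi(F;o)$ are represented by $w+a(x_1)$ and $w+a(x_1)+g(x_3)$ for some $a$.
\item[(ii)] Take $(j,k)=(3,2)$, $f=w+a$, $\hat f=w+a+g$ and $\hat B=\Phi(F+x_2;o)$. Then $B=\Phi(F+x_2;w)$ is represented by $w+a(x_1)+b(x_2)$ for some $b$.
\item[(iii)] Suppose that $b$ is constant on no neighborhood of $p_2$. Take $(j,k)=(2,1)$, $f=w+a$, $\hat f=w+a+b$ and $\hat B=\Phi(F+x_2;F)$. Then $B=\Phi(F;F)$ is represented by $w$ plus a function of $x_1$.
\end{enumerate}
The conclusion of (iii) contradicts unanimity, since $\partial_1F/\partial_2F=1+\beta w/(1+\beta x_1)$ varies with $x_2$. So $b$ is constant near $p_2$.

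Thus $\Phi(F;w)$ and $\Phi(F+x_2;w)$ agree near every point of $S$. By Lemma \ref{geom}(c) they agree on $S$, and this holds for every $\beta>0$. But at $\beta=0$ the two orders are $w$ and $w+(\rho-1)x_2$, which have opposite strict rankings of some pair in $S$. This contradicts continuity.

\emph{Step 3: any two polynomials in $U^+$ are joined by finitely many moves.} Let them be $u$ and $u+P$, and let $\Sigma\subset U^+$ be the segment between them. Measure distances in the $C^1$ norm. Choose $\delta>0$ so that all smooth functions within $2\delta$ of $\Sigma$ are in $U^+$. Choose $\varepsilon\in(0,1)$ so that dividing a function within $\delta$ of $\Sigma$ by at most $n$ factors, each within $\varepsilon$ of 1, changes it by less than $\delta$.

The polynomials in one variable that are within $\varepsilon$ of 1 span all polynomials in that variable. So $P$ is a finite linear combination of products $\pi=\prod_j\lambda_j(x_j)$ of such factors. If $v$ and $v+t\pi$ are both within $\delta$ of $\Sigma$, they are joined by moves: divide successively by $\lambda_2,\dots,\lambda_n$, add $t\lambda_1$, and multiply back. Now add $P/N$ to $u$ one term at a time, and repeat this $N$ times. For large $N$, all partial sums are within $\delta$ of $\Sigma$.

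\emph{Step 4: every $u\in U^+$ is $k$-stable for every $k$.} Let $u$ be $j$-stable, let $u=\lambda(x_j)v+a(x_j)$ be a $j$-move of $v\in U^+$, and let $k\ne j$. We claim that $v$ is $k$-stable.

Suppose first that $1,\lambda,a$ are linearly independent polynomials, and let each $o_i$ be a $k$-move of $v$. We have $\Phi(v;v)=v$ by unanimity and $\Phi(u;v)=u$ by $j$-stability. Lemma \ref{square}(b), with $f=v$, $\hat f=u$, $B=\Phi(v;o)$ and $\hat B=\Phi(u;o)$, shows that $(v;o)$ is good. In general, approximate $\lambda$ and $a$ by such polynomials $\lambda_m$ and $a_m$. Then $v$ is the limit of the $k$-stable utilities $(u-a_m)/\lambda_m$, which proves the claim.

Applying the claim twice with $v=u$ shows that stability for one index implies stability for all. The claim then shows that moves preserve stability. By Steps 2 and 3, every polynomial in $U^+$ is stable for all indices, and these polynomials are dense in $U^+$.

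\emph{Step 5: every profile is good.} We use the following observation. Let $\K\subseteq U^+$ be closed under $j$-moves, and suppose that $(v;o)$ is good for all $v\in\K$. If $o'$ is obtained from $o$ by $k$-moves, with $k\ne j$, then $(v;o')$ is good for all $v\in\K$. To see this, take a small $\varepsilon>0$ and apply Lemma \ref{square}(b) with
\[
f=v,\qquad\hat f=(1+\varepsilon x_j)v+\varepsilon x_j^2,\qquad B=\Phi(f;o'),\qquad\hat B=\Phi(\hat f;o').
\]

First let $\K$ be the set of 3-moves of some $u$. By Step 4, $(v;u)$ is good for all $v\in\K$. By the observation, this remains so after the others make any sequence of 1-moves and 2-moves. In particular, $(u;u')$ is good whenever $u$ and $u'$ are joined by such a sequence.

Next let $\K$ be the set of utilities joined to $u$ by 1-moves and 2-moves. We have just shown that $(v;u)$ is good for all $v\in\K$. For any $k$, we can apply the observation with some $j\in\{1,2\}\setminus\{k\}$. So $(u;o)$ is good whenever each $o_i$ is joined to $u$ by moves of any kind. By Step 3, every profile of polynomials is good, and so is every limit of such profiles. Hence $d$ is a dictator.
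\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\begin{proof}
Conditional independence on $\{j\}$-slices and unanimity imply sovereignty.

\emph{Part (a).} If $G$ has no edges, use (\ref{geo}). Suppose that $\{1,2\}$ is an edge, and fix an interior $\{1,2\}$-plane. All utilities are increasing, so by Lemma \ref{edge} the social order on this plane either ignores or copies any one individual when the others are fixed. It is not constant, by unanimity. The last part of the proof of Theorem \ref{t1} shows that it always copies the same individual $d$. So (N) holds for every $i\ne d$, whatever the utilities of the others. In particular,
\begin{equation}\label{null}
\text{for $i\ne d$, adding a function of $x_1$ or of $x_2$ to $u_i$ does not change $\Phi$.}
\end{equation}

Take a linear profile and $k\ne1$. By (\ref{null}), we may change each $\alpha_{i,1}$, $i\ne d$, so that $\alpha_{i,1}/\alpha_{i,k}=\alpha_{d,1}/\alpha_{d,k}$. Everyone then agrees with $d$ on the $\{1,k\}$-planes. By conditional independence and unanimity, so does society. Since $k$ was arbitrary, Lemma \ref{geom}(c) shows that $d$ is a dictator on the linear profiles. So $\Phi$ is not anonymous.

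\emph{Part (b).} Suppose that $G$ has no isolated vertex. Every edge yields the same $d$, namely the dictator on linear profiles. So (\ref{null}) holds for every coordinate, and society agrees with $d$ on the interior planes of all edges.

If $\{j,k\}$ is not an edge, then on a given $\{j,k\}$-plane each $u_i$ has the form $a_i(x_j)+b_i(x_k)$. Replacing each $u_i$ by $a_i(x_j)+b_i(x_k)+\sum_{\ell\ne j,k}x_\ell$ leaves the social order on that plane unchanged. By (\ref{null}), so does replacing each $a_i$ by $a_d$ and each $b_i$ by $b_d$. The profile is now unanimous, so society agrees with $d$ on the plane. By Lemma \ref{geom}(c), $d$ is a dictator.

Suppose instead that $k$ is isolated. Write $u_i=F_i(x_{-k})+\alpha_is_i(x_k)$ with $s_i(0)=0$ and $s_i(1)=1$. Fix $d$, and let social preferences be represented by
\[
F_d(x_{-k})+\frac{\alpha_d}{n}\sum_{i\in I}s_i(x_k).
\]
This rule is unanimous and is not dictatorial. It agrees with $d$ on $\{k\}$-slices and on slices that fix $x_k$.

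On any other slice, $x_k$ and some $x_j$ both vary. If $u_i$ and $\tilde u_i$ agree on such a slice, their gradients along it are proportional. The derivative in $x_k$ shows that the factor depends only on $x_k$, and the derivative in $x_j$ shows that it does not depend on $x_k$. So $\tilde u_i$ is a positive affine transformation of $u_i$ on the slice, and $\tilde s_i=s_i$. The social order on the slice is therefore unchanged, and conditional independence holds.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

We use the theorem of \citet{debreu} in the following form. Suppose that a monotone order on $[0,1]^n$, $n\ge3$, ranks every subset of coordinates independently of the values at which the rest are fixed. Then it has a continuous additive representation. For a monotone order on two or more coordinates, such a representation is unique up to a common positive factor and additive constants \citep[Chapter III]{wakker}.

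\begin{proof}
A purely self-regarding utilitarian rule satisfies sovereignty. It satisfies conditional independence because preferences on a $J$-slice reveal the tastes of the members of $J$.

Conversely, assume the two axioms. By sovereignty, replacing $x_j$ with the diagonal bundle $(v_j(x_j),\dots,v_j(x_j))$ leaves society indifferent. So each social preference is given by a monotone order on the vectors $z=(v_j(x_j))_{j\in I}\in[0,1]^n$. We first show that this order depends only on tastes.

\emph{Step 1: non-paternalistic domains.} For fixed tastes $v$, Theorem \ref{t1} shows that the map from $(W_i)_i$ to the order on $z$ is imposed or dictatorial. Changing one taste $v_\ell$ changes no one's utility on the slice where $\ell$ receives $(\frac12,\dots,\frac12)$. So it does not change the social order on $z_\ell=\frac12$. That order is independent of $(W_i)_i$ in the imposed case, and it varies with $W_d$ and with no other $W_i$ when $d$ is a dictator. Hence the case, and the dictator if there is one, are the same for all $v$. As $\Phi$ is not dictatorial, it depends only on $v$.

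\emph{Step 2: the unrestricted domain.} Every operation in this step preserves the additive form in part (b), so the argument covers that subdomain too. Fix $i$, distinct $j,k\ne i$, and a continuous function $\varphi(x_j,x_k)$. We claim that adding $\varphi$ to $u_i$ has no effect on society.

Let $p,q$ be interior allocations with $p_k=q_k$. If $\varphi(p)=\varphi(q)$, their ranking is unchanged by the proof of Lemma \ref{two}, with $j,k$ in place of $1,2$. In that proof, take $b\ne p_k$ to be a nearby bundle, and replace the fraction by an affine function of $x_k$ that equals 1 at $p_k$ and 0 at $b$.

If $\varphi(p)\ne\varphi(q)$, then $p_j\ne q_j$. Since $L\ge2$, we can replace $p_j$ by an interior bundle, different from $p_j$ and $q_j$, with the same value of $v_j$. The resulting allocation $p^*$ is socially indifferent to $p$ whatever $u_i$ is. Choose a continuous $\varphi^*(x_j,x_k)$ with
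\[
\varphi^*(p)=\varphi^*(q)=\varphi(q),\qquad\varphi^*(p^*)=\varphi(p^*).
\]
Adding $\varphi^*$ preserves the ranking of $p$ and $q$. Then adding $\varphi-\varphi^*$ preserves the ranking of $p^*$ and $q$, and hence that of $p$ and $q$. The same holds with $j$ and $k$ exchanged. Lemma \ref{geom}(c), with the edges $\{j,\ell\}$ and $\{k,\ell\}$ for $\ell\ne j,k$, proves the claim.

Hold the others fixed, and compare $\Phi(u_i)$ with $\Phi(v_i)$, where $v_i$ stands for the selfish utility $v_i(x_i)$. On any given $\{j,k\}$-slice with $j,k\ne i$, we can choose $\varphi$ so that $u_i+\varphi$ is constant, as $v_i$ is. So $\Phi(u_i)$ and $\Phi(v_i)$ agree on that slice.

Now take an $\{i,j\}$-slice, with the other bundles fixed at $y$, and put $u_i'(x)=u_i(x_i,x_j,y)$. For $k\ne i,j$, this utility agrees with $v_i$ on all $\{i,k\}$-slices and all $\{j,k\}$-slices. So $\Phi(u_i')=\Phi(v_i)$ by Lemma \ref{geom}(c). Since $u_i'=u_i$ on the given slice, $\Phi(u_i)$ and $\Phi(v_i)$ agree there too. Hence $\Phi(u_i)=\Phi(v_i)$. Making the individuals selfish one at a time shows that $\Phi$ depends only on $v$.

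\emph{Step 3: separability.} Fix $\ell$ and the tastes of the others. Let $O(v_\ell,t)$ be the social order on $z_{-\ell}$ when $z_\ell=t$. In part (a), fix any admissible $(W_i)_i$. In part (b), take $W_i(z)=z_i$. Conditional independence on the slice where $\ell$ receives $(t,\dots,t)$ shows that $O(v_\ell,t)$ does not depend on $v_\ell$.

Let $t\in(0,1)$, and choose a bundle $b$ off the diagonal with $v_\ell(b)=t$. Then $t$ lies strictly between the smallest and largest components of $b$. So for every $t'$ near $t$ there is a linear taste $v_\ell'$ with $v_\ell'(b)=t'$. Put
\[
W_i'(z)=W_i(z)+W_i(z_{-\ell},t)-W_i(z_{-\ell},t').
\]
These functions are admissible for $t'$ near $t$, and $W_i'(z_{-\ell},t')=W_i(z_{-\ell},t)$. Conditional independence on the slice $x_\ell=b$ gives $O(v_\ell,t)=O(v_\ell',t')$. So $O$ is locally constant, and hence constant, in $t\in(0,1)$. Its diagonal representation is continuous in $t$, so it is constant on $[0,1]$.

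Thus society's ranking of any set of coordinates depends neither on the levels nor on the tastes of the other individuals. By Debreu's theorem, every social order is additive in $z$.

\emph{Step 4: a common scale.} Normalize all additive terms to vanish at 0. Fix reference tastes $v^0$ and a representation $\sum_km_k^0(z_k)$ of their social order. At $(v_j,v_{-j}^0)$ the order on $z_{-j}$ is unchanged. By uniqueness, we can scale the representation there so that its terms for $k\ne j$ are $m_k^0$. Call its remaining term $m_j(\cdot\,;v_j)$.

Now take any tastes $v$ and distinct $j,k,\ell$. Consider the profile that has $v_j$, $v_k$ and reference tastes elsewhere, and scale its representation so that the $\ell$th term is $m_\ell^0$. Its orders on $\{j,\ell\}$ and $\{k,\ell\}$ show that the $j$th and $k$th terms are $m_j(\cdot\,;v_j)$ and $m_k(\cdot\,;v_k)$. Its order on $\{j,k\}$ is the same as at $v$. So the social order at $v$ agrees with $\sum_jm_j(z_j;v_j)$ on every plane, and Lemma \ref{geom}(c) completes the proof.
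\end{proof}

\end{document}
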